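\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\PG}{PG}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\mg}{\mathrm{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\0}{\mathbf{0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
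\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Classification of Non-Binary $2$-Neighbour-Transitive Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $2$-neighbour-transitive codes with minimum distance at least $5$ are classified over every alphabet of size $q\geq 3$. There are three codes related to the ternary Golay code, and a family of ternary quadratic residue codes. Every other example comes from a linear, unitary or Suzuki group in the characteristic of the alphabet. It is a union of cosets of a submodule of an explicit monomial module, and these cosets form an orbit of an explicit soluble group. Linearity is not assumed, and non-additive examples occur. With the binary characterisation of Hawtin and Praeger, this covers all alphabets. One consequence is that no non-binary code with minimum distance at least $7$ is $3$-neighbour-transitive.
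\end{abstract}

\section{Introduction}

Throughout, a \emph{code} is a set $C$ of at least two vertices of the Hamming graph $\varGamma=H(m,q)$, and $\delta$ is its minimum distance. The vertices at distance exactly $s$ from $C$ form the set $C_s$, and $\Aut(C)$ is the stabiliser of $C$ in $\Aut(\varGamma)$. Delsarte's completely regular codes \cite{delsarte} are those for which the partition into the sets $C_s$ is equitable. The following notions replace regularity by symmetry.

\begin{definition}
Let $X\leq\Aut(C)$. The code $C$ is \emph{$(X,s)$-neighbour-transitive} if each of $C,C_1,\ldots,C_s$ is an $X$-orbit, and \emph{$s$-neighbour-transitive} if this holds for $X=\Aut(C)$. It is \emph{completely transitive} if every non-empty $C_s$ is an $\Aut(C)$-orbit.
\end{definition}

The classification of $2$-neighbour-transitive codes with $\delta\geq5$ has been pursued in \cite{ef2nt,aas2nt,blocks,HP,hawtin}; see \cite{survey} for an overview. Hawtin and Praeger \cite[Theorem~1.2]{HP} characterised the binary examples. This paper treats all remaining alphabets. Most of the codes lie in the following modules.

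\begin{table}[ht]
\centering\small
\begin{tabular}{ccccccl}
line & $S$ & $\F$ & $M$ & $m$ & $\Sigma$ & conditions\\ \hline
1 & $\SL_d(r)$ & $\F_r$ & $\PG_{d-1}(r)$ & $\frac{r^d-1}{r-1}$ & $\GaL_d(r)$ & $d\geq3$\\
2 & $\SL_2(r)$ & $\F_r$ & $\PG_1(r)$ & $r+1$ & $\GaL_2(r)$ & $r\geq4$\\
3 & $\SU_3(r)$ & $\F_{r^2}$ & Hermitian unital & $r^3+1$ & $\GU_3(r)\rtimes\Aut(\F)$ & $q$ even\\
4 & $\Sz(r)$ & $\F_r$ & Suzuki--Tits ovoid & $r^2+1$ & $\Sz(r)\rtimes\Aut(\F)$ & $r=2^f$, $f$ odd\\ \hline
\end{tabular}
\caption{The groups in part 3 of Theorem~\ref{main}. In each line $q\geq 3$ is a power of a prime $p$, $r$ is a power of $q$, and $M$ is a set of points of the natural $\F S$-module.}
\label{maintable}
\end{table}

\begin{definition}\label{moddef}
Take a line of Table~\ref{maintable} and a surjective homomorphism $\chi:\F^\times\to\F_q^\times$. Let $V(S,\chi)$ be the $\F_q$-space spanned by symbols $[x]$, one for each vector $x$ spanning a point of $M$, subject to $[\lambda x]=\chi(\lambda)[x]$. Choosing one vector on each point identifies $V(S,\chi)$ with the vertex set of $H(m,q)$. An element $g\in\Sigma$ with field automorphism $\sigma$ acts by $(c[x])^g=c^\sigma[x^g]$. Let $N$ be the group of transformations generated by $\Sigma$ and the scalars $\F_q^\times$. The image of $S$ in $N$ is again written $S$; it is normal, and $N/S$ is soluble.

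In lines 2--4, let $\beta$ be the $S$-invariant symplectic or Hermitian form. The \emph{type} of a weight $2$ vertex $c[x]+c'[y]$ is the set $\{z,\chi(-1)z\}$, where $z=cc'\chi(\beta(x,y))$. In line 1 all weight $2$ vertices have the same type. The types correspond to the $S$-orbits on weight $2$ vertices (Lemma~\ref{types}), so $N/S$ permutes them.
\end{definition}

Let $\G_{11}$ be the ternary Golay code, with parameters $[11,6,5]$. It contains its dual.

\begin{theorem}\label{main}
Let $C$ be a code in $H(m,q)$ with $q\geq3$ and $\delta\geq5$. Then $C$ is $2$-neighbour-transitive if and only if it is equivalent to one of the following.
\begin{enumerate}
\item One of the ternary codes $\G_{11}$, $\G_{11}^\perp$ and $\G_{11}\setminus\G_{11}^\perp$.
\item The extended ternary quadratic residue code of length $r+1$, for a prime power $r\equiv11\pmod{12}$.
\item A code in $V=V(S,\chi)$, for a line of Table~\ref{maintable}, obtained as follows. Let $W$ be a non-zero $\F_pS$-submodule of $V$, and let $W^+/W$ be the space of fixed points of $S$ on $V/W$. Let $A$ be a subgroup of the affine group $(W^+/W)\rtimes(N_W/S)$ whose zero-stabiliser is transitive on types. The code is the union of the cosets of $W$ in the $A$-orbit of zero.
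\end{enumerate}
In part 3 the submodule $W$ can be chosen so that $|C|/|W|$ divides $|N:S|$.
\end{theorem}

For linear codes the statement is simpler.

\begin{corollary}\label{linear}
A linear code over $\F_q$ with $q\geq3$ and $\delta\geq5$ is $2$-neighbour-transitive if and only if it is equivalent to $\G_{11}$, to $\G_{11}^\perp$, to a code in part 2 of Theorem~\ref{main}, or to an $\F_qS$-submodule of some $V(S,\chi)$. When $S=\SL_2(r)$ with $r\equiv1\pmod4$, the submodule is also required to be invariant under an element of $\GaL_2(r)$ of non-square determinant.
\end{corollary}

\begin{corollary}\label{three}
If $q\geq3$, then no code in $H(m,q)$ with $\delta\geq7$ is $3$-neighbour-transitive.
\end{corollary}

\begin{remark}
Every line of Table~\ref{maintable} gives codes of unbounded minimum distance (Example~\ref{norms}), and codes with $C\neq W$ do occur (Example~\ref{cubics}). The code in part 2 with $r=11$ is the extended ternary Golay code. The theorem describes the codes in part 3 in terms of the submodules of $V(S,\chi)$; these submodules are not listed here. For the action of $\GL_d(r)$ with $q=r$, they were determined by Bardoe and Sin \cite{BS}.
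\end{remark}

The closest earlier work is as follows. Codes whose group acts faithfully on the entries were classified in \cite{ef2nt}, and those with an almost simple action on the alphabet in \cite{aas2nt}. Neither class contains a code with $q\geq3$ and $\delta\geq5$. In the remaining, alphabet-affine, case, Hawtin and Praeger \cite[Section~3]{HP} introduced the submodule $W$. Their binary theorem was later applied to completely transitive codes in \cite{BH}. For general $q$, Hawtin \cite{hawtin} proved that the action on the alphabet lies in $\mathrm{A}\GaL_1(q)$, and constructed linear examples from the groups in Table~\ref{maintable}. The new content of Theorem~\ref{main} is that the list is complete, together with the description of the non-linear codes. (Table~1 of the arXiv version of \cite{hawtin} also lists affine groups. These preserve the line of constant words, so for $q\geq3$ they are not transitive on weight $2$ vertices.)

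The groups that arise are related to the $2$-by-block-transitive groups of Reid \cite{reid} and to the imprimitive rank $3$ groups of \cite{BDP,HLZ,LYZ}. They need not belong to either class, and those classifications are not used. The proof does depend on the classification of finite $2$-transitive groups.

Section~\ref{prelim} collects the quoted results. Section~\ref{modules} passes from a code to a linear group with an invariant subspace, and Section~\ref{entries} determines all such groups. Section~\ref{codes} gives examples and proves Theorem~\ref{main} and its corollaries.

\section{Notation and preliminaries}\label{prelim}

The set of entries of $H(m,q)$ is $M$, and $Q_i$ is the copy of the alphabet in entry $i$. The set of vertices of weight $s$ is $\varGamma_s(\0)$. For $X\leq\Aut(\varGamma)$, the kernel of the action on $M$ is $K$, and $X_i^{Q_i}$ is the group induced on $Q_i$ by the stabiliser of $i$. The group $X_{ij}$ fixes both $i$ and $j$. We write $Q_i^\times=Q_i\setminus\{0\}$, and $T_W$ for the group of translations by a subspace $W$.

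\subsection{\texorpdfstring{$2$}{2}-Neighbour-transitive codes}

\begin{proposition}\label{known}
Let $C$ be $(X,s)$-neighbour-transitive, where $s\geq2$, $q\geq3$, $\delta\geq5$ and $\0\in C$.
\begin{enumerate}
\item $X_{\0}$ is transitive on $\varGamma_t(\0)$ whenever $t\leq s$ and $2t<\delta$ \cite[Proposition~2.5]{ef2nt}.
\item $K\neq1$ \cite[Theorem~1.1]{ef2nt}.
\item $X_i^{Q_i}$ is $2$-transitive \cite[Proposition~2.7]{ef2nt} and affine \cite[Theorem~1.1]{aas2nt}.
\end{enumerate}
\end{proposition}

Conversely, suppose that $\delta\geq5$, that $X$ is transitive on $C$, and that $X_{\0}$ is transitive on $\varGamma_1(\0)$ and $\varGamma_2(\0)$. Then $C$ is $(X,2)$-neighbour-transitive, since $C_1$ and $C_2$ are the unions of the spheres of radius $1$ and $2$ about codewords.

\subsection{Permutation groups and linear groups}

Let $G$ be a $2$-homogeneous group of degree $m\geq5$. If $G$ is not $2$-transitive, then it is affine and $m\equiv3\pmod4$ \cite{kantor72}. If $G$ is not affine, then its socle $T$ is one of the following \cite[Section~7.4]{cameron}:
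\begin{itemize}
\item $\alt_m$ with $m\geq6$, or $\Sp_{2d}(2)$ with $d\geq3$ and $m=2^{d-1}(2^d\pm1)$;
\item a group in Table~\ref{sporadic}, or $\PSL_2(8)$ with $m=28$ and $|G:T|=3$;
\item $\PSL_d(r)$ with $d\geq3$, acting on points;
\item a \emph{rank one} group in its natural action: $\PSL_2(r)$ with $r\geq4$, $\PSU_3(r)$ with $r\geq3$, $\Sz(r)$ with $r\geq8$, or $\Ree(r)$ with $r\geq27$.
\end{itemize}
The socle is $2$-transitive, except for $\PSL_2(8)$ of degree $28$. In the linear, unitary and Suzuki cases $G$ lies in the group induced by $\Sigma$. In the Ree case $|G:T|$ is odd.

Let $r_0$ be the prime dividing $r$. For the last two families, a perfect central extension of $T$ with centre of order prime to $r_0$ is a quotient of $\SL_d(r)$, $\SU_3(r)$, $\Sz(r)$ or $\Ree(r)$. For $d\geq3$, the prime $r_0$ divides the order of the Schur multiplier of $\PSL_d(r)$ only if $(d,r)$ is $(3,2)$, $(3,4)$ or $(4,2)$. See \cite[Theorem~5.1.4]{KL} for these and the other multipliers used below.

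\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc}
$T$ & $m$ & $T_i$ & $|G_{ij}|$ divides & $\gcd(m,|\text{multiplier}|)$\\ \hline
$\PSL_2(11)$ & 11 & $\alt_5$ & 6 & 1\\
$\mg_{11}$ & 11 & $\alt_6.2$ & 72 & 1\\
$\mg_{11}$ & 12 & $\PSL_2(11)$ & 60 & 1\\
$\mg_{12}$ & 12 & $\mg_{11}$ & 720 & 2\\
$\alt_7$ & 15 & $\PSL_3(2)$ & 12 & 3\\
$\mg_{22}$ & 22 & $\PSL_3(4)$ & 1920 & 2\\
$\mg_{23}$ & 23 & $\mg_{22}$ & 20160 & 1\\
$\mg_{24}$ & 24 & $\mg_{23}$ & 443520 & 1\\
$\HS$ & 176 & $\PSU_3(5).2$ & 1440 & 2\\
$\Co_3$ & 276 & $\mathrm{McL}.2$ & 6531840 & 1\\ \hline
\end{tabular}
\caption{The sporadic $2$-transitive actions.}
\label{sporadic}
\end{table}

\begin{lemma}\label{facts}
\begin{enumerate}
\item If $q_0$ is a prime power and $(q_0^k-1)/(q_0-1)$ has no prime divisor greater than $3$, then $k\leq2$.
\item If a soluble group $H\leq\GL_e(p)$ contains a Singer cycle, then that cycle is normal in $H$, or $H=\GL_2(3)$.
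\item Let $\ell$ be an odd prime. Suppose that $H\leq\GL_n(\ell)$ is transitive on non-zero vectors and preserves a non-degenerate alternating form up to scalars. Then $H$ has a non-trivial normal subgroup of order prime to $\ell$.
\item Let $(H,m)$ be $(2.\Sp_6(2),28)$, $(2.\Sp_6(2),36)$, $(2.\mg_{22},22)$ or $(2.\HS,176)$. Then $H$ has no real representation of degree $m$ in which its central involution acts as $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $k\geq3$, Zsigmondy's theorem gives a prime divisor congruent to $1$ modulo $k$, unless $(q_0,k)=(2,6)$. In that case the number is $63$.

2. By \cite{kantor80}, a subgroup of $\GL_e(p)$ containing a Singer cycle has a natural normal subgroup $\GL_{e/b}(p^b)$, for some $b$. Solubility leaves $b=e$, or $H=\GL_2(2)$ or $\GL_2(3)$. A Singer cycle that is a subgroup of $H$ is then normal, except in the last case.

3. By Hering's theorem \cite[Appendix~1]{liebeck}, either $H\leq\GaL_1(\ell^n)$, or $-1\in H$, or $H$ contains a natural $\SL_a(\ell^b)$ with $ab=n$ and $a\geq3$. In the first case take $H\cap\GL_1(\ell^n)$, and in the second take $\langle-1\rangle$. In the third case the perfect group $\SL_a(\ell^b)$ preserves the form. It maps any independent pair $(x,y)$ to $(x,-y)$, which forces the form to vanish.

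4. By \cite{atlas}, the faithful irreducible characters of degree at most $m$ have degree $8$ for $2.\Sp_6(2)$ and degree $10$ for $2.\mg_{22}$. For $2.\HS$ they have degree $56$, apart from two non-real characters of degree $176$. None of $8$, $10$, $56$ divides the corresponding $m$.
\end{proof}

\section{Modules and their groups}\label{modules}

\begin{definition}
Let $V=\bigoplus_{i\in M}Q_i$, where each $Q_i$ is an $\F_p$-space of size $q=p^e\geq3$. Say that $(Y,W)$ is \emph{admissible} if $Y\leq\GL(V)$ permutes the $Q_i$ and is transitive on $\varGamma_2(\0)$, and $W$ is a non-zero $Y$-invariant $\F_p$-subspace of minimum distance at least $5$.
\end{definition}

The next result follows \cite[Section~3]{HP}. A proof is included because the group $Y$ of all linear parts is needed, as well as $X_{\0}$; see Example~\ref{cubics}.

\begin{proposition}\label{reduction}
Let $C$ be $(X,2)$-neighbour-transitive, where $q\geq3$, $\delta\geq5$ and $\0\in C$. Then the $Q_i$ can be made into $\F_p$-spaces so that $X$ consists of affine transformations of $V=\bigoplus Q_i$. The translations in $X$ form a group $T_W=O_p(K)$, with $W\subseteq C$. If $Y\cong X/T_W$ is the group of linear parts of $X$, then $(Y,W)$ and $(X_{\0},W)$ are admissible.
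\end{proposition}

\begin{proof}
By Proposition~\ref{known}, the socle $R_i$ of $X_i^{Q_i}$ is a regular elementary abelian $p$-group. It is self-centralising and equals $O_p(X_i^{Q_i})$. The group $\prod R_i$ is regular on vertices and normalised by $X$, which gives the affine structure. As $O_p(K)$ is normal in $X$, it projects into every $R_i$. So it is the group $T_W$ of translations in $X$.

By Proposition~\ref{known}(1), it remains to show that $W\neq0$. Let $P$ be a minimal normal subgroup of $K\neq1$, and choose $i$ with $P^{Q_i}\neq1$. The normal subgroup $K^{Q_i}$ of $X_i^{Q_i}$ contains $R_i$. Hence $R_i$ normalises $P^{Q_i}$, and $P^{Q_i}\cap R_i\neq1$ since $R_i$ is self-centralising. Now $P^{Q_i}$ is a direct product of isomorphic simple groups and has a non-trivial normal $p$-subgroup. Thus $P$ is a $p$-group, and $O_p(K)\neq1$.
\end{proof}

Until the end of Section~\ref{entries}, $(Y,W)$ is admissible. Let $L$ be the kernel of $Y$ on $M$, and let $G=Y/L$. Then $G$ is $2$-homogeneous of degree $m\geq5$. Put $\Omega=\bigcup_i Q_i^\times$, and call $\{a,b\}\subseteq\Omega$ a \emph{pair} if $a$ and $b$ lie in different summands. Pairs correspond to weight $2$ vertices, so $Y$ is transitive on them. This gives a principle that is used repeatedly:
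\begin{equation}\label{principle}
\text{a $Y$-invariant property that holds for one pair holds for every pair.}
\end{equation}
For instance, given $a\in Q_i^\times$ and $b\in Q_j^\times$ with $i\neq j$, some minimum weight word $w\in W$ has $w_i=a$ and $w_j=b$. In particular $W$ projects onto $Q_i\oplus Q_j$. Note also that $Y_{ij}$ has either one orbit on $Q_i^\times\times Q_j^\times$, or two orbits of equal size.

The first lemma strengthens \cite[Theorem~1.2(2)]{hawtin}, using the same idea of minimum weight words.

\begin{lemma}\label{field}
The $\F_p$-span of $L$ in $\End(V)$ is a field. Hence $L$ is cyclic and semiregular on $\Omega$, and $Y/C_Y(L)$ is cyclic.
\end{lemma}

\begin{proof}
Let $D$ be this span. Suppose $x\in D$ annihilates some $a\in Q_i^\times$. Given $b\in Q_j^\times$ with $j\neq i$, take $w$ as above. Then $wx\in W$ has smaller support than $w$, so $wx=\0$ and $bx=0$. Repeating the argument with $b$ in place of $a$ shows that $x=0$. Thus every non-zero element of $D$ is invertible, and the finite ring $D$ is a field. The group $Y$ acts on $D$ by field automorphisms.
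\end{proof}

\begin{lemma}\label{normal}
Let $R\trianglelefteq Y$. If $R$ is transitive on $M$, then it is transitive on $\Omega$. If $R$ is $2$-transitive on $M$, then $R_{ij}$ is transitive on $Q_i^\times$ for $i\neq j$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{principle} to the property that $a$ and $b$ lie in the same $R$-orbit. For the second, apply it to the property that some element of $R$ maps $a$ to $b$ and interchanges their summands. Fix $b\in Q_j^\times$. If such elements $g,g'$ map $a,a'\in Q_i^\times$ to $b$, then $gg'^{-1}\in R_{ij}$ maps $a$ to $a'$.
\end{proof}

\begin{lemma}\label{intertwine}
Suppose that $i\neq j$ and that a non-zero additive map $\varphi:Q_i\to Q_j$ commutes with $Y_{ij}$. Then $q=3$, and no element of $Y$ interchanges the members of a pair.
\end{lemma}

\begin{proof}
The set $\{(a,a\varphi)\mid a\varphi\neq0\}$ is $Y_{ij}$-invariant and has at most $q-1$ elements. So $Y_{ij}$ has two orbits on $Q_i^\times\times Q_j^\times$, and $(q-1)^2/2\leq q-1$. If the members of a pair could be interchanged, then $Y$ would be transitive on ordered pairs, and $Y_{ij}$ would have only one orbit.
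\end{proof}

The last lemma uses the standard device of averaging over a subgroup of order prime to $p$, as in Harish-Chandra theory; compare \cite{mortimer}.

\begin{lemma}\label{average}
Let $P\leq Y_i$ have order prime to $p$ and act trivially on $Q_i$.
\begin{enumerate}
\item For some $j\neq i$, the group $P_j$ fixes a non-zero vector of $Q_j$.
\item If $P$ is normal in $Y_i$ and regular on $M\setminus\{i\}$, then the conclusion of Lemma~\ref{intertwine} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W$, the word $|P|^{-1}\sum_{g\in P}w^g$ is fixed by $P$ and has entry $w_i$ at $i$. So the space $W^P$ of fixed words projects onto $Q_i$. A non-zero word of $W^P$ has a non-zero entry at some $j\neq i$, and this proves part 1. In part 2, a word of $W^P$ vanishing at $j$ has weight at most $1$, so is zero. Thus $W^P$ projects bijectively onto both $Q_i$ and $Q_j$. This yields a bijection $Q_i\to Q_j$ commuting with $Y_{ij}$.
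\end{proof}

\section{The action on entries}\label{entries}

Definition~\ref{moddef} also makes sense when $S=\SL_2(r)$, $r$ is odd and prime to $3$, $q=3$, and $\chi$ is the quadratic character; field automorphisms then fix the scalars. It makes sense too for $\SU_3(r)$ whenever $\F_q\subseteq\F_{r^2}$, except for the definition of types. The notation $V(S,\chi)$ and $N$ is used in these cases as well. This section proves the following.

\begin{theorem}\label{groups}
Let $(Y,W)$ be admissible. Then $Y$ has a quasisimple normal subgroup $S$ that is $2$-transitive on $M$, with $Y/S$ soluble, such that up to equivalence one of the following holds.
\begin{enumerate}
\item[(a)] $V=V(S,\chi)$ for a line of Table~\ref{maintable}, and $Y\leq N$.
\item[(b)] $q=3$, $V=V(\SL_2(r),\chi)$ with $r\equiv11\pmod{12}$, $Y\leq N$, and $W$ is the extended quadratic residue code.
\item[(c)] $q=3$, $m=11$, $S=\mg_{11}$, and $W$ is $\G_{11}$ or $\G_{11}^\perp$.
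\item[(d)] $q=3$, $m=12$, $S=2.\mg_{12}$, and $W$ is the extended ternary Golay code.
\end{enumerate}
\end{theorem}

\subsection{Affine groups}

\begin{proposition}\label{affine}
The group $G$ is not affine.
\end{proposition}

\begin{proof}
Suppose that the socle $E$ of $G$ is a regular elementary abelian $\ell$-group, and let $R$ be its preimage in $Y$. By Lemmas~\ref{field} and~\ref{normal}, $R$ is regular on $\Omega$ and $|L|=q-1$. So $V$ is an $\F_q$-space with $L=\F_q^\times$, and $W$ is an $\F_q$-subspace. Since $E\leq G'$, Lemma~\ref{field} gives $L\leq Z(R)$.

Fix $a\in\Omega$. The pairs containing $a$ are the sets $\{a,a^g\}$ with $g\in R\setminus L$. Transitivity on pairs therefore shows that
\begin{equation}\label{conj}
\text{any $h\in R\setminus L$ is $Y_a$-conjugate to $g$ or to $g^{-1}$, for any $g\in R\setminus L$.}
\end{equation}
In particular all elements of $R\setminus L$ have the same order, which must be a power of $\ell$. Comparing $g$ with $gx$, for $x\in L$, shows that $L$ is an $\ell$-group. So $R$ is an $\ell$-group, and $\ell$ divides $q-1$.

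Suppose first that $R$ is abelian. The $\F_qR$-module $V$ is induced from a linear character of $L$, so it is semisimple and multiplicity-free. Hence $W$ has a unique $R$-invariant complement, and the projection onto $W$ along it commutes with $Y$. As $W$ has no word of weight $1$, this projection has a non-zero component $Q_i\to Q_j$ with $i\neq j$. By Lemma~\ref{intertwine}, $\ell=2$ and $R\setminus L$ contains no involution. Then $R$ is cyclic and $m=2$, a contradiction.

So $R$ is non-abelian. If the elements of $R\setminus L$ had order greater than $\ell$, then $R$ would have a unique subgroup of order $\ell$. It would be generalised quaternion, giving $m\leq4$. Hence $R$ has exponent $\ell$, so $\ell$ is odd and $|L|=\ell$. Since $E$ is a minimal normal subgroup of $G$, we have $Z(R)=L$, and $R$ is extraspecial. Thus $m$ is an odd square and $G$ is $2$-transitive. The group $Y_a$ acts faithfully on $E$, is transitive on $E\setminus\{1\}$, and preserves the commutator form up to scalars. By Lemma~\ref{facts}(3) it has a normal subgroup $P\neq1$ of order prime to $\ell$, and $C_E(P)=1$.

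The automorphisms of $R$ that centralise $L$ and invert $E$ form a coset of $\mathrm{Inn}(R)\cong E$. The group $Y_a$ acts on this coset by conjugation, as an affine group. Here $P$ has a unique fixed point $\iota$, so $\iota$ commutes with $Y_a$. The set $\{g\in R\setminus L\mid g^\iota=g^{-1}\}$ is then $Y_a$-invariant and closed under inversion. As $\ell$ is odd, it contains exactly one element of each non-trivial coset of $L$. This contradicts \eqref{conj}.
\end{proof}

\subsection{The quasisimple normal subgroup}\label{quasi}

From now on the socle $T$ of $G$ is non-abelian simple. By Lemma~\ref{field} its preimage in $Y$ centralises $L$. The derived group $S$ of this preimage is therefore quasisimple and normal in $Y$, with centre $Z=S\cap L$. By Lemma~\ref{normal}, $S_i$ is transitive on $Q_i^\times$.

Let $F$ be the ring of endomorphisms of $V$ that commute with $S$ and map each $Q_i$ into itself. Restriction identifies $F$ with $\End_{S_i}(Q_i)$, so $F$ is a field. It contains $L$ and is normalised by $Y$. Put
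\[
q_0=|F|,\qquad k=\dim_FQ_i,\qquad u=\frac{q-1}{q_0-1},
\]
and let $\Pi_i$ be the set of the $u$ one-dimensional $F$-subspaces of $Q_i$. The group $G$ acts on $\bigcup\Pi_i$, and $G_{\{i,j\}}$ is transitive on $\Pi_i\times\Pi_j$. Also, the perfect group $S$ acts with $F$-determinant $1$. Hence
\begin{equation}\label{div}
u^2\text{ divides }2|G_{ij}|,\qquad\text{and}\qquad |Z|\text{ divides }km.
\end{equation}

If $T_i$ induces a cyclic group on $\Pi_i$, then $S_i^{Q_i}$ is abelian. It then lies in $F$, and $k=1$. When $k=1$ we have $F=\F_q$, and $S_i$ acts on $Q_i$ by a surjective character
\[
\chi:S_i\to\F_q^\times
\]
that is faithful on $Z$. In that case $V$ is the module induced from $\chi$.

\begin{lemma}\label{classes}
Let $\mathcal K\subseteq T\setminus\{1\}$ be non-empty, $G$-invariant and closed under inversion. Suppose that exactly $\nu$ of its elements map $i$ to $j\neq i$. Then $u\leq\nu$ and $q-1\leq\nu|Z|$.
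\end{lemma}

\begin{proof}
Fix $a\in Q_i^\times$. By \eqref{principle}, every $b\in Q_j^\times$ is the image of $a$ under an element of $S$ lying over $\mathcal K$.
\end{proof}

\begin{lemma}\label{normaliser}
If $V=V(S,\chi)$ as an $S$-module, then $Y\leq N$.
\end{lemma}

\begin{proof}
Given $y\in Y$, choose $g\in\Sigma$ inducing the same permutation of $M$. Then $yg^{-1}$ fixes every $Q_i$ and normalises $S$, so $[yg^{-1},S]\leq Z$. Since $S$ is perfect, $yg^{-1}$ centralises $S$. Thus it lies in $F^\times=\F_q^\times$.
\end{proof}

\subsection{Alternating, symplectic and sporadic groups}

\begin{lemma}\label{altsp}
The group $T$ is not $\alt_m$ with $m\geq6$, nor $\Sp_{2d}(2)$ with $d\geq3$, nor $\PSL_2(8)$ with $m=28$.
\end{lemma}

\begin{proof}
Let $T=\alt_m$. Lemma~\ref{classes}, applied to the $3$-cycles, gives $u\leq m-2$. As $T_i=\alt_{m-1}$ is transitive on $\Pi_i$, it follows that $u=1$. Since $T_i$ is perfect, $\chi(Z)=\F_q^\times$ and $S_i=Z\times\ker\chi$. Double transpositions lift to elements of order $4$ in $2.\alt_m$, so $|Z|$ is odd. Hence $|Z|=3$, $q=4$, and $m=6$ by \eqref{div}. Each non-zero word of $W$ now has at most one zero entry, so $6(|W|/4-1)\leq|W|-1$. This is impossible, because $W$ projects onto $Q_i\oplus Q_j$ and so $|W|\geq16$.

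Let $T=\Sp_{2d}(2)$, acting on quadratic forms. The transvection with centre $v$ either fixes a form or adds to it the square of the linear form determined by $v$. So at most one transvection maps $i$ to $j$. By Lemma~\ref{classes}, $k=1$ and $q-1\leq|Z|$. Hence $S=2.\Sp_6(2)$ and $q=3$. Regarding $\chi$ as a real character and inducing it contradicts Lemma~\ref{facts}(4).

Let $T=\PSL_2(8)$ and $m=28$. Here $|G_{ij}|=2$, so $k=1$ by \eqref{div}. Also $Z=1$ and $S_i$ is dihedral of order $18$. Thus $q=3$, and $\chi$ is $-1$ on involutions. The group $G_{\{i,j\}}$ lies in $T$ and is elementary abelian of order $4$. So $Y_{ij}$ acts on $Q_i\oplus Q_j$ by scalars, while some involution of $S$ interchanges $i$ and $j$. That involution interchanges the members of a pair, contradicting Lemma~\ref{intertwine}.
\end{proof}

\begin{lemma}\label{spor}
If $T$ is as in Table~\ref{sporadic}, then (c) or (d) of Theorem~\ref{groups} holds.
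\end{lemma}

\begin{proof}
No square of a prime greater than $3$ divides $|G_{ij}|$. So $k\leq2$, by \eqref{div} and Lemma~\ref{facts}(1). Suppose $k=2$. Then the simple group $T_i'$ embeds in $\PGL_2(q_0)$, so it is $\alt_5$, $\alt_6$, $\PSL_2(11)$ or $\PSL_3(2)$, and $u=q_0+1\geq5$. Now \eqref{div} leaves only $T_i'=\alt_6$ with $q_0\in\{5,11\}$. But then $9$ does not divide $|\PGL_2(q_0)|$. Hence $k=1$.

It follows that $|Z|$ divides the last entry of the relevant row of Table~\ref{sporadic}, and that $q-1$ divides $|Z|\,|T_i:T_i'|$. This excludes $\PSL_2(11)$, $\mg_{23}$, $\mg_{24}$, and $\mg_{11}$ of degree $12$. For $\mg_{22}$ it gives $q=3$ and $|Z|=2$, which Lemma~\ref{facts}(4) excludes.

Let $T=\alt_7$. Then $q=4$, $Y=S$ and $S_i=Z\times\ker\chi$, where $\ker\chi\cong\PSL_3(2)$. The group $Y_{ij}$ is transitive on $Q_i^\times\times Q_j^\times$, since this set has odd size. So $(\ker\chi)_j\cong\alt_4$ is transitive on $Q_j^\times$, and its elements of order $3$ fix no non-zero vector of $Q_j$. A subgroup $P$ of order $21$ in $\ker\chi$ has two orbits of length $7$ on $M\setminus\{i\}$. Thus $|P_j|=3$ for every $j\neq i$, contradicting Lemma~\ref{average}(1).

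Let $T=\HS$ or $\Co_3$. Then $Y=LS$ and $q\in\{3,5\}$. Consider the character $\varepsilon=\chi^{(q-1)/2}$, of order $2$. If $\varepsilon$ is non-trivial on $Z$, then $q=3$ and $S=2.\HS$, contrary to Lemma~\ref{facts}(4). So $\varepsilon$ is the character of $T_i$ with kernel $T_i'$. Let $\overline\Omega$ be the set of orbits on $\Omega$ of the squares in $\F_q^\times$. Then $T$ acts on $\overline\Omega$ as on the cosets of $T_i'$. This is its action on the double cover of the complete graph on $M$ given by the $T$-invariant regular two-graph \cite{taylor}. Each element of $L$ acts trivially or as the antipodal map. Adjacency in the double cover is therefore $Y$-invariant. It holds for exactly half of the pairs, contradicting \eqref{principle}.

In the two remaining cases $q=3$, and $S$ is $\mg_{11}$ with $m=11$ or $2.\mg_{12}$ with $m=12$. After rescaling entries, an element of order $11$ in $S$ acts as a cyclic shift on $11$ entries. The ternary cyclic codes of length $11$ have dimensions $0,1,5,6,10,11$. Those of dimensions $5$ and $6$ are equivalent to $\G_{11}^\perp$ and $\G_{11}$. Since $2\leq\dim W\leq m-4$, case (c) holds if $m=11$.

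If $m=12$, puncture and shorten $W$ at the fixed entry. This gives cyclic codes of dimensions $\dim W$ and $\dim W-1$, so $\dim W=6$ and the shortened code has minimum distance $6$. As $S$ is transitive on $M$, the code $W$ has parameters $[12,6,6]$. It is therefore the extended Golay code \cite[Chapter~20]{MS}.
\end{proof}

\subsection{Linear groups of dimension at least \texorpdfstring{$3$}{3}}

\begin{lemma}\label{lin}
If $T=\PSL_d(r)$ with $d\geq3$, then (a) holds, with line 1 of Table~\ref{maintable}.
\end{lemma}

\begin{proof}
Let $U\leq T_i$ be the group of elations with centre $i$, and let $\widehat U$ be its preimage in $S$. The group $U$ is elementary abelian and non-cyclic, and it is a minimal normal subgroup of $T_i$.

\emph{Step 1: $\widehat U$ acts on $Q_i$ by elements of $F$.} Suppose not. Then $k\geq2$ and $U$ is faithful on $\Pi_i$. An abelian normal subgroup of the transitive linear group $S_i^{Q_i}$ is homogeneous by Clifford's theorem, and hence cyclic. So $\widehat U$ is non-abelian, and $r_0$ divides $|Z|$. Thus $q$ is odd, and $(d,r)$ is $(3,2)$, $(3,4)$ or $(4,2)$. In these cases $|G_{ij}|$ divides $4$, $288$ and $96$, respectively. Since $u\geq3$, \eqref{div} excludes the first. In the other two it shows that $u$ divides $24$, so $k=2$. But $\PGL_2(q_0)$, with $q_0$ odd, has no elementary abelian subgroup of order $8$. This contradicts the faithfulness of $U$.

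\emph{Step 2: $V$ is induced from a character of $\F_r^\times$.} Let $U_0$ be the kernel of $\widehat U$ on $Q_i$. It is normal in $Y_i$, it meets $Z$ trivially, and $\widehat U/U_0$ is cyclic. So $U_0$ maps isomorphically onto $U$. For $j\neq i$, the fixed space of $(U_0)_j$ on $Q_j$ is $S_{ij}$-invariant. By Lemma~\ref{normal} it is $0$ or $Q_j$, and the answer does not depend on $j$. If it is $0$, then $r_0\neq p$, and $P=U_0$ contradicts Lemma~\ref{average}(1). Hence $(U_0)_j$ is trivial on $Q_j$.

This holds for all $i\neq j$. Together with Step 1, it shows that every elation fixing $j$ is trivial on $\Pi_j$. The transvections fixing $j$ generate the stabiliser in $\SL_d(r)$ of a vector spanning $j$. So $T_j$ induces a cyclic group on $\Pi_j$, and $k=1$. By \eqref{div}, $|Z|$ is prime to $r_0$. Therefore $S$ is a quotient of $\SL_d(r)$, and $U_0$ is the image of the group of transvections with centre $i$. It follows that $\chi$ is trivial on transvections. So $\chi$ is a surjective homomorphism $\F_r^\times\to\F_q^\times$, applied to the eigenvalue on $i$.

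\emph{Step 3: $r_0=p$.} Suppose not, and take $i=\langle e_1\rangle$. Let $P_1$ be the unitriangular group preserving the flag $\langle e_1\rangle<\langle e_1,e_2\rangle<\cdots$. Let $P_2$ be the group of matrices $\mathrm{diag}(1,t_2,\ldots,t_d)\in\SL_d(r)$ of order prime to $p$. Then $P=P_1P_2$ has order prime to $p$ and is trivial on $Q_i$. Every other $P$-orbit on $M$ contains a point $\langle e_n\rangle$ with $n\geq2$. The group $P_2$ acts on the summand at that point by $\chi(t_n)$. Since $d\geq3$, this takes every value in $\F_q^\times$, contradicting Lemma~\ref{average}(1).

Thus $r_0=p$ and $q-1$ divides $r-1$, so $r$ is a power of $q$. Now apply Lemma~\ref{normaliser}.
\end{proof}

\subsection{Groups of rank one}

\begin{lemma}\label{rankone}
If $T$ has rank one, then (b) holds, or (a) holds with line 2, 3 or 4 of Table~\ref{maintable}.
\end{lemma}

\begin{proof}
Here $T_i=U\rtimes T_{ij}$, where $U$ is a Sylow $r_0$-subgroup of $T$ and is regular on $M\setminus\{i\}$. The group $T_{ij}$ is cyclic, and $[U,T_{ij}]=U$. Let $\widehat U$ be the preimage of $U$ in $S$, a nilpotent group.

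The group $S_{ij}$ is abelian, and by Lemma~\ref{normal} it is transitive on $Q_i^\times$. So it induces a Singer cycle. The group $S_i^{Q_i}$ is nilpotent-by-abelian, whereas $\GL_2(3)$ is not. By Lemma~\ref{facts}(2) the Singer cycle is normal in $S_i^{Q_i}$. Hence $[\widehat U,S_{ij},S_{ij}]$ is trivial on $Q_i$. But $\widehat U=[\widehat U,S_{ij}]Z$, so this group equals $[\widehat U,S_{ij}]$. Therefore $S_i^{Q_i}$ is the Singer cycle, and $k=1$.

By \eqref{div}, $|Z|$ divides $m=|U|+1$. So $S$ is a quotient of $\SL_2(r)$, $\SU_3(r)$, $\Sz(r)$ or $\Ree(r)$. The group $U$ lifts to a normal subgroup of $Y_i$, again written $U$, which is trivial on $Q_i$. In the first three cases $\chi$ is a surjective homomorphism $\F^\times\to\F_q^\times$, applied to the eigenvalue on $i$.

\emph{Case 1: $r_0\neq p$.} By Lemma~\ref{average}(2), $q=3$ and no element of $Y$ interchanges the members of a pair. In particular no involution of $S$ interchanges $i$ and $j$. This excludes the unitary, Suzuki and Ree groups. So $V=V(\SL_2(r),\chi)$, where $\chi$ is the quadratic character. The map $x\mapsto y$, $y\mapsto-x$ does not interchange $[x]$ and $[y]$. Hence $\chi(-1)=-1$, and $r\equiv3\pmod4$. Define an $S$-endomorphism $J$ of $V$ by
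\[
[x]J=\sum_{\langle y\rangle\neq\langle x\rangle}\chi(\det(x,y))[y].
\]
Its matrix is Paley's skew conference matrix, so $J^2=-r$.

Let $i=\langle x\rangle$. The fixed space of $U$ on $V$ is spanned by $[x]$ and $[x]J$. Averaging over $U$ shows that any non-zero $S$-submodule of $W$ contains a word $[x]+\epsilon[x]J$, and $\epsilon=\pm1$ because $\delta>1$. That submodule then contains $V_\epsilon=V(1+\epsilon J)$. If $r\equiv1\pmod3$, then $(1+\epsilon J)(1-\epsilon J)=2$, and so $W=V$, which is false. Hence $r\equiv11\pmod{12}$, $J^2=1$ and $V=V_1\oplus V_{-1}$. Choose $\epsilon$ with $V_\epsilon\leq W$. If $W\cap V_{-\epsilon}$ were non-zero, it would contain $V_{-\epsilon}$, again giving $W=V$. So $W=V_\epsilon$. The spaces $V_{\pm1}$ are the two equivalent extended quadratic residue codes (see \cite[Section~2.10]{AK}). With Lemma~\ref{normaliser} this gives (b).

\emph{Case 2: $r_0=p$.} For $\SL_2(r)$ and $\Sz(r)$, the number $q-1$ divides $r-1$. So $r$ is a power of $q$, and Lemma~\ref{normaliser} gives (a).

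For $\SU_3(r)$ we have $\F_q\subseteq\F_{r^2}$. Choose isotropic vectors $x,y$ with $\beta(x,y)=1$. The elements of $\SU_3(r)$ interchanging $\langle x\rangle$ and $\langle y\rangle$ act by $x\mapsto\lambda y$, $y\mapsto\lambda^{-r}x$, with $\lambda\in\F^\times$. The one with $\lambda=1$ interchanges $[x]$ and $[y]$. By \eqref{principle}, for each $c\in\F_q^\times$ some element of $S$ interchanges $[x]$ and $c[y]$. This requires $\chi(\lambda)=c$ and $c^{1-r}=1$. Hence $\F_q\subseteq\F_r$. The value $z=cc'\chi(\beta(x,y))$ is now well defined for each weight $2$ vertex $c[x]+c'[y]$. By Lemma~\ref{normaliser}, $Y\leq N$, and $N$ acts on these values by maps $z\mapsto\mu^2z^\sigma$. Transitivity forces every element of $\F_q^\times$ to be a square. So $q$ is even and (a) holds.

Finally let $S=\Ree(r)$, so that $q$ is odd. Fix $a\in Q_i^\times$ and an involution $s\in S$ interchanging $i$ and $j$. As $s$ inverts $S_{ij}$, the latter acts on $Q_i$ and $Q_j$ by mutually inverse characters. So the $S$-orbit of $\{ca,c'a^s\}$ determines, and is determined by, the product $cc'$. The group $\F_q^\times S$ thus has exactly two orbits on pairs. These are permuted by $Y$ and fixed by $LS$. Since $|Y:LS|=|G:T|$ is odd, $Y$ fixes both orbits, a contradiction.
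\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Proposition~\ref{affine} and Lemmas~\ref{altsp}--\ref{rankone} cover every $2$-homogeneous group $G$. In the cases that survive, $T$ is $2$-transitive and $G/T$ is soluble. As $L$ is cyclic, $Y/S$ is soluble.
\end{proof}

\section{Non-binary codes}\label{codes}

\begin{lemma}\label{types}
In $V(S,\chi)$, for a line of Table~\ref{maintable} or as in Theorem~\ref{groups}(b), the group $S$ is transitive on $\varGamma_1(\0)$. Two vertices of $\varGamma_2(\0)$ lie in the same $S$-orbit if and only if they have the same type.
\end{lemma}

\begin{proof}
The first claim holds because $\chi$ is surjective. In line 1, $S$ is transitive on ordered pairs of independent vectors. In the other cases $S$ is $2$-transitive on $M$ and preserves types. The stabiliser of $\langle x\rangle$ and $\langle y\rangle$ multiplies $[x]$ by $\chi(\lambda)$ and $[y]$ by $\chi(\lambda)^{-1}$, where $\lambda\in\F^\times$ is arbitrary. The claim follows.
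\end{proof}

An element $\mu g\in N$, with $\mu\in\F_q^\times$ and $g\in\Sigma$, acts on types by
\begin{equation}\label{typeaction}
z\mapsto\mu^2\chi(\det g)z^\sigma\quad\text{in line 2},\qquad z\mapsto\mu^2z^\sigma\quad\text{in lines 3 and 4}.
\end{equation}
In particular $N$ is transitive on types. The words of $V(S,\chi)$ are the sums $\sum_{\langle x\rangle\in M}f(x)[x]$, where $f(\lambda x)=\chi(\lambda)^{-1}f(x)$.

\begin{example}\label{norms}
These codes belong to the families constructed in \cite{hawtin}. Let the natural module of $S$ be $\F^d$, and let $s=|\F:\F_q|$. Let $\mathcal N:\F\to\F_q$ be the norm, and take $\chi=\mathcal N^{-1}$. Let $W$ be the $\F_q$-span of the words with $f=\mathcal N\circ\varphi$, where $\varphi$ runs over the linear forms on $\F^d$. Then $W$ is $N$-invariant. Expanding $\prod_{n<s}\varphi(x)^{q^n}$ shows that $\dim W\leq d^s$.

The supports of the images of a minimum weight word cover $M$. So at least $m/\delta$ of these images are independent, and $\delta\geq m/d^s$. For fixed $q$ and $d$, this tends to infinity with $r$ in every line of Table~\ref{maintable}.
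\end{example}

\begin{example}\label{cubics}
Take line 1 with $d=3$, $q=r=8$ and $\chi(\lambda)=\lambda^{-3}$. The cubic forms in $x_1,x_2,x_3$ give a code of length $73$ and dimension $10$. A plane cubic over $\F_8$ has at most $25$ points \cite{serre}, so this code has minimum distance at least $48$. The forms with no term in $x_1x_2x_3$ make up a submodule $W$, since they are the cubics in the ideal generated by the squares of linear forms. The quotient is one-dimensional, and so is trivial for $S=\SL_3(8)$.

Let $C$ consist of the cubics in which $x_1x_2x_3$ has non-zero coefficient. The scalars permute the seven cosets of $W$ in $C$ transitively, so a translate of $C$ is as in part 3 of Theorem~\ref{main}. Since $|C|=7\cdot8^9$, it is not equivalent to an additive code.

For $X=\Aut(C)$, Proposition~\ref{reduction} and Lemma~\ref{field} give $K=T_W\rtimes\F_8^\times$, and the stabiliser in $K$ of a codeword is trivial. This supplies an example of a kind sought in \cite[Remark~1.3]{hawtin}. It also shows that the factorisation $K=O_p(K)\rtimes K_{\0}$ in \cite[Lemma~3.3]{HP}, which is valid for $q=2$, can fail for $q>2$.
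\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be $2$-neighbour-transitive with $\0\in C$, and let $X=\Aut(C)$. Take $V$, $W$ and $Y$ from Proposition~\ref{reduction}. Theorem~\ref{groups} applies to both $(Y,W)$ and $(X_{\0},W)$. Call the resulting normal subgroups $S$ and $S_0$. If $Y$ is in case (d), then $W$ has covering radius $3$. Since $\delta\geq5$, this forces $C=W$, which is the code in part 2 with $r=11$. Assume from now on that $Y$ is in case (a), (b) or (c).

We claim that $S_0=S$. Certainly $S_0\leq S$, because $S_0$ is perfect and $Y/S$ is soluble. There are three possibilities.
\begin{itemize}
\item If $m=11$, then both groups are $\mg_{11}$.
\item If $S$ has rank one, then $m-1=|U|$ divides $|S_0|$. So $S_0$ contains a Sylow $r_0$-subgroup of $S$, which is the group $U$ for some entry. By transitivity it contains the group $U$ for every entry, and these generate $S$.
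\item If $S$ is in line 1, then $m\geq13$ and $m-1$ is not a prime power, so $S_0$ is in line 1 too. Since $r$ is the $p$-part of $m-1$, both groups have the same $r$ and $d$. Thus $S=S_0Z$, and $S=S_0$ as $S$ is perfect.
\end{itemize}

By the claim, $S$ fixes $\0$ and lies in $X$. The group $T_WS$ is the preimage of $S$ under the map $X\to Y$, so it is normal in $X$. Its orbits on $C$ therefore have equal size, and one of them is $W$. Hence $S$ fixes every coset of $W$ in $C$. That is, $C\subseteq W^+$, where $W^+/W$ is the fixed space of $S$ on $V/W$.

In case (b), $V/W$ is isomorphic to a submodule of $V$. As $\chi\neq1$, the group $S$ fixes no non-zero vector of $V$. So $C=W$, and part 2 holds.

In case (c), consider the cyclic shift of order $11$ in $S$. Its order is prime to $3$, so its fixed space on $V/W$ is spanned by the image of the all-one word. Hence $W^+\subseteq\G_{11}$. It follows that $C$ is $\G_{11}^\perp$, or $\G_{11}$, or the union of two cosets of $\G_{11}^\perp$ in $\G_{11}$. The last is a translate of $\G_{11}\setminus\G_{11}^\perp$, so part 1 holds.

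In case (a), every element of $X$ has its linear part in $N_W$ and its translation part in $C\subseteq W^+$. So $A=X/T_WS$ is a subgroup of $(W^+/W)\rtimes(N_W/S)$, and the $A$-orbit of zero is $C/W$. The stabiliser of zero in $A$ is $X_{\0}/S$, which is transitive on types. Thus part 3 holds. Moreover $|C|/|W|=|Y:X_{\0}|$, and this divides $|N:S|$.

Conversely, let $C$ be as in part 3, and let $X$ be the preimage of $A$ in $T_{W^+}\rtimes N_W$. Then $C$ is the $X$-orbit of $\0$. The group $X_{\0}$ contains $S$ and is transitive on types. By Lemma~\ref{types} it is transitive on $\varGamma_1(\0)$ and $\varGamma_2(\0)$, so $C$ is $2$-neighbour-transitive. In part 2 the only type is $\{1,-1\}$, and the same argument applies with $X=T_C\rtimes\SL_2(r)$.

For part 1, the monomial group $\langle-1\rangle\times S$ of $\G_{11}$, where $S=\mg_{11}$, is transitive on $\varGamma_2(\0)$ \cite{GP}. By Lemma~\ref{normal}, $S_{ij}$ acts non-trivially on each of $Q_i$ and $Q_j$. An involution of $S$ interchanges $i$ and $j$, so by Lemma~\ref{intertwine} these two characters of $S_{ij}$ differ. Hence $S$ itself is transitive on $\varGamma_2(\0)$, as well as on $\varGamma_1(\0)$. Now $S$ fixes each coset of $\G_{11}^\perp$ in $\G_{11}$. So, for each of the three codes, every element of $S$ is the linear part of an automorphism fixing a given codeword. Translations and $-1$ give transitivity on codewords, and all three codes are $2$-neighbour-transitive.
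\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Let $C$ be linear and $2$-neighbour-transitive, and keep the notation above. By Lemma~\ref{field}, $K/T_W\cong L$ has order dividing $q-1$. So the $p$-group $T_C\leq K$ lies in $T_W$. Hence $W=C$, and the addition on $V$ is the given one. The given scalars lie in $L$, so $L=\F_q^\times$. In case (a), $C$ is therefore an $\F_qS$-submodule of $V(S,\chi)$, and $X_{\0}=N_C$.

It remains to decide, for an $\F_qS$-submodule $C$, when $N_C$ is transitive on types. There is nothing to check in line 1. By \eqref{typeaction}, the scalars alone suffice if $q$ is even or $\chi(-1)$ is a non-square. For odd $q$, the element $\chi(\lambda)$ is a square exactly when $\lambda$ is. So only line 2 with $r\equiv1\pmod4$ remains. There \eqref{typeaction} shows that an element of non-square determinant is necessary and sufficient.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
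Suppose that $C$ is such a code, with $\0\in C$, and let $X=\Aut(C)$. By Proposition~\ref{known}(1), $X_{\0}$ is transitive on $\varGamma_3(\0)$. Cases (c) and (d) of Theorem~\ref{groups} give $\delta\leq6$, so $X_{\0}\leq N$.

If $S$ is not a Suzuki group, then there are vectors $x,y,z$ with $x+y+z=0$ that span three distinct points of $M$. The words $c([x]+[y]+[z])$, over all such triples and all $c\in\F_q^\times$, form an $N$-invariant subset of $\varGamma_3(\0)$. This subset contains only $q-1$ of the $(q-1)^3$ words with a given collinear support, a contradiction. If $S=\Sz(r)$ with $r=2^f$, then $q\geq8$ and
\[
|N|=(q-1)fr^2(r^2+1)(r-1)<\binom{r^2+1}{3}(q-1)^3=|\varGamma_3(\0)|,
\]
which is again a contradiction.
\end{proof}

\end{document}
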